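# An elementary proof of constant-round all-to-all communication against an adaptive edge adversary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Parter showed that a Congested Clique round can be simulated in $O(1)$ rounds against an adaptive adversary that corrupts, in every round, an $\exp(-\sqrt{\log n\log\log n})$ fraction of the edges at each node. Their proof uses constant-rate locally decodable codes with subpolynomial query complexity, sparse recovery sketches, cover-free families and a deterministic Lovász Local Lemma. We give a short proof whose only imported result is the unique decoding of Reed–Solomon codes. It tolerates slightly more faults and has superpolynomially small error probability.

## 1. Introduction

**The problem.** There are $n$ fully connected nodes with known identifiers. In each synchronous round, every node may send one bit to every node. Node $u$ holds a bit $M(u,v)$ for each $v$. In the *all-to-all problem*, each $v$ must learn $M(u,v)$ for all $u$.

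In every round, an *adaptive $\alpha$-adversary* chooses a new set of edges of maximum degree at most $\alpha n$ and alters the bits on them arbitrarily. It is computationally unbounded. It knows the inputs and all states, messages and coin tosses up to and including the current round, but not future coin tosses. This is the $\alpha$-ABD model of [FP25]. We read a missing bit as $0$, so every corruption is a bit flip.

Write $L=\sqrt{\ln n\,\ln\ln n}$. Throughout, $n$ is sufficiently large.

**Previous results.** The main theorem of Fischer and Parter [FP25, Theorem 1.3] solves the problem for $\alpha=e^{-L}$ in $O(1)$ rounds, with high probability and polynomial local computation. They derive it from a general statement: a constant-rate locally decodable code (LDC) with $Q$ queries gives $\alpha=\Theta(1/(Q\log^6 n))$ [FP25, Theorem 5.5]. They then apply the LDCs of Kopparty, Meir, Ron-Zewi and Saraf [KMRS17], which combine multiplicity codes with expander-based distance amplification.

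They also give deterministic protocols, with $O(\log n)$ rounds for a small constant $\alpha$ and $O(1)$ rounds for $\alpha=O(1/\sqrt n)$. We know of no other proof of their main theorem and no later improvement.

**What is new.** We give an elementary proof of the following theorem.

> **Theorem 1.** There is a randomized 72-round protocol that solves the all-to-all problem against every adaptive $\alpha$-adversary, where
> $$\alpha=\exp\big(-(1/\sqrt2+o(1))\,L\big).$$
> It sends one bit per edge in each direction per round, uses polynomial local computation, and fails with probability $n^{-\omega(1)}$.

Since $1/\sqrt2<1$, this contains the main theorem of [FP25]. As in that paper, running $B\le \mathrm{poly}(n)$ copies in parallel handles $B$-bit messages with bandwidth $B$.

We keep the outline of [FP25]. The nodes first exchange their bits directly, and then compute short correction data for random groups of bits. They spread an encoding of this data over the network, and only afterwards choose at random where to read it. Two changes remove the machinery.

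1. *The correction data stays where it is computed.* In [FP25] it is concentrated at a few leaders holding $\Theta(n)$ bits each, which forces a code of constant rate. Here each node holds far fewer than $n$ bits of it and still has $n$ links. A low-rate code given by polynomial interpolation is therefore enough.
2. *Nodes are named by the points at which the polynomials are evaluated.* Queries then become translations, and adding indices gives a schedule without congestion.

| Task | In [FP25] | Here |
|---|---|---|
| Routing | Justesen codes, cover-free families, deterministic Local Lemma | Explicit colourings |
| Correction data | Randomized sparse recovery sketches | Reed–Solomon check bits |
| Random groups | Limited-independence hashing, tail bounds, rebalancing | Cyclic shifts and a union bound |
| Local decoding | The codes of [KMRS17] | XOR along a line |

Sections 2–5 prove Theorem 1. The appendix, which is not needed for it, recovers the general LDC statement with $\log^3 n$ in place of $\log^6 n$.

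**Other credit.** Low-degree extension and decoding along random lines are classical [BF90, BFLS91]. The binary form used here is a subcode of a lifted parity-check code [GKS13]. Choosing relays by an edge colouring is standard in fault-free routing; see [Len13]. Low-rate LDCs were used against node crashes in [CFGS25], with an $n^{o(1)}$ factor in the round complexity.

## 2. Check bits and routing

**Padding.** Round $n$ up to a power of two by letting each real node host one or two virtual nodes. Set all new input bits to $0$. Simulate a virtual round by four real rounds, one for each choice of first or second sender and first or second receiver. A virtual node sends in two of these rounds and receives in two. So at most $2\alpha n$ of its outgoing bits, and at most $2\alpha n$ of its incoming bits, are flipped.

From now on $n$ is a power of two, "round" means virtual round, and $b=\log_2(2n)$. A bit that a node sends to itself is delivered locally.

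**Classes.** In Section 3 we split the nodes into $k$ *classes* $C_i$, $i\in\mathbb Z_k$, each of size $N=n/k$. The members of $C_i$ are denoted $C_i[a]$, $a\in\mathbb Z_N$. We will tolerate
$$\alpha=\frac1{16bk}.$$
Thus in each round, at most
$$\Delta=\lfloor N/(8b)\rfloor$$
bits leaving any node are flipped, and at most $\Delta$ bits entering any node are flipped.

**Lemma 1 (check bits).** Let $2e\le n$. To any string of at most $n$ bits one can append $2eb$ check bits so that the string can be recovered after any $e$ or fewer of all these bits are flipped. Encoding and recovery take polynomial time.

*Proof.* Work in the field with $2n$ elements. Regard the $p$ given bits as the values, at $p$ fixed points, of a polynomial of degree less than $p$. Append its values at $2e$ further points, using $b$ bits for each. At most $e$ of the $p+2e$ values are damaged. Reed–Solomon decoding [WB86] recovers, in polynomial time, a polynomial of degree less than $p$ from $p+2e$ values of which at most $e$ are wrong. ∎

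A *packet* is a string of $N$ bits with one source and a set of targets. Sources and targets are known to all nodes. Two packets *conflict* if they have the same source or a common target.

**Lemma 2 (routing).** Suppose a set of packets is coloured with at most $k$ colours so that conflicting packets have different colours, and all nodes know the colouring. Then all the packets can be delivered in four rounds, whatever the adversary does.

*Proof.* Encode each packet by Lemma 1 with $e=4\Delta$. This adds $8b\Delta\le N$ bits; pad the result to $2N$ bits. In two rounds, the source of a packet of colour $i$ sends two of these bits to each member of $C_i$. In two more rounds, each member forwards its two bits to all the packet's targets.

By the colouring condition, no directed link serves two packets in the same round. A bit reaches a target wrongly only if it was flipped on leaving the source or on entering that target. There are at most $2\Delta+2\Delta=e$ such bits, so the target decodes correctly. ∎

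In particular, a node can *broadcast* $n$ bits in four rounds, as $k$ packets of distinct colours.

## 3. Parameters and polynomial extension

Let $m$ be the least positive integer with $m^{m^2}\ge n$. Then
$$m\sim\sqrt{2\ln n/\ln\ln n},\qquad m\ln m\sim \frac{\ln n}{m}\sim \frac{L}{\sqrt2}.$$
Let $g$ and $q$ be the powers of two with
$$m\le g<2m,\qquad n^{1/m}/4<q\le n^{1/m}/2.$$
For large $n$ we have $m\ge2$ and $q\ge g$. Put
$$s=n/q^m,\qquad k=s\,g^m,\qquad N=(q/g)^m,\qquad t=\lfloor s/(4b)\rfloor .$$
Since $q\le n^{1/m}\le m^m\le g^m$, we have
$$sq\le k. \tag{1}$$
Since $2^m\le s<4^m$, we also have
$$t=\omega(\log n),\qquad \ln k=m\ln m+O(m)=(1/\sqrt2+o(1))L. \tag{2}$$

Let $\mathbb F$ be the field with $q$ elements, which has characteristic two. Name the nodes by the pairs $(\ell,z)\in\mathbb Z_s\times\mathbb F^m$. Cut $\mathbb F$ into $g$ sets of size $q/g$. Their $m$-fold products cut $\mathbb F^m$ into $g^m$ *boxes* of $N$ points each. The $k$ classes are the sets $\{\ell\}\times D$, where $\ell\in\mathbb Z_s$ and $D$ is a box. Number the classes and their members in any fixed way.

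**Lemma 3 (extension).** Every function $f:D\to\{0,1\}$ on a box extends, in time $\mathrm{poly}(n)$, to a function $f:\mathbb F^m\to\{0,1\}$ satisfying
$$f(z)=\bigoplus_{\lambda\in\mathbb F\setminus\{0\}}f(z+\lambda d)\qquad\text{for all } z,d\in\mathbb F^m .$$

*Proof.* Interpolate $f$ on $D$ by a polynomial $P$ over $\mathbb F$ of degree less than $q/g$ in each variable. Its total degree is at most $m(q/g-1)\le q-m<q-1$.

For $0\le j<q-1$ we have $\sum_{\lambda\in\mathbb F}\lambda^j=0$. Indeed, for $j=0$ the sum is $q=0$. For $j>0$, choose $\mu\ne0$ with $\mu^j\ne1$, and note that multiplying the sum by $\mu^j$ only permutes its terms.

Expanding $P(z+\lambda d)$ in powers of $\lambda$ now gives $\sum_{\lambda\in\mathbb F}P(z+\lambda d)=0$. Take $f=\pi\circ P$, where $\pi:\mathbb F\to\mathbb F_2$ is any $\mathbb F_2$-linear map with $\pi(1)=1$. ∎

## 4. The protocol

Fix one node as the leader. It tosses fresh coins at the start of Steps 2 and 5. No other randomness is used.

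**Step 1: send (1 round).** Every $u$ sends $M(u,v)$ directly to every $v$.

**Step 2: choose shifts (4 rounds).** The leader chooses independent uniform shifts $r_i\in\mathbb Z_N$, one for each $i\in\mathbb Z_k$. It broadcasts these $k\log_2N\le n$ bits.

For a node $w=C_j[a]$ and a node $v$ in the same class, define the $k$-bit word
$$X_{w,v}=\big(M(C_i[a+r_i],\,v)\big)_{i\in\mathbb Z_k}.$$
As $w$ ranges over the class of $v$, these $N$ words partition the $n$ bits that $v$ must learn. From Step 1, $v$ has a noisy copy of each word.

**Step 3: gather (4 rounds).** For all $i,j,a$, node $u=C_i[a+r_i]$ sends the packet $(M(u,v))_{v\in C_j}$ to node $C_j[a]$. Give this packet the colour $i+j\in\mathbb Z_k$. The colour together with either endpoint determines $(i,j,a)$, so Lemma 2 applies.

Now each $w$ knows $X_{w,v}$ exactly, for every $v$ in its class. It computes the check bits $Y_{w,v}$ of this word by Lemma 1 with $e=2t$. There are $4tb\le s$ of them; pad them to exactly $s$ bits, indexed by $\mathbb Z_s$.

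**Step 4: spread (1 round).** Let the class of $w$ be $\{\ell_0\}\times D$. For each $\ell\in\mathbb Z_s$, node $w$ defines
$$f_{w,\ell}(z)=\text{bit $\ell$ of }Y_{w,(\ell_0,z)}\qquad(z\in D)$$
and extends $f_{w,\ell}$ to $\mathbb F^m$ by Lemma 3. To every node $(\ell,z)$ of the network, it directly sends the single bit $f_{w,\ell}(z)$.

**Step 5: choose directions (4 rounds).** The leader chooses independent uniform directions $d_\ell\in\mathbb F^m$, one for each $\ell\in\mathbb Z_s$, with zero allowed. It broadcasts these $s\log_2(q^m)\le n$ bits.

**Step 6: read (4 rounds).** Consider every node $v=(\ell_0,z)$, every $\ell\in\mathbb Z_s$ and every nonzero $\lambda\in\mathbb F$. Node $(\ell,z+\lambda d_\ell)$ sends $v$ a packet containing the $N$ bits it received in Step 4 from the class of $v$.

Give this packet the colour $(\ell+\ell_0,\lambda)$. The colour together with either endpoint determines $(v,\ell,\lambda)$. By (1) there are $s(q-1)\le k$ colours, so Lemma 2 applies.

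**Output.** For each $w$ in its class and each $\ell$, node $v=(\ell_0,z)$ now has noisy copies of $f_{w,\ell}(z+\lambda d_\ell)$ for all $\lambda\neq0$. It takes their XOR as its copy of bit $\ell$ of $Y_{w,v}$. It then applies the decoder of Lemma 1 to its copies of $X_{w,v}$ and $Y_{w,v}$, and outputs the result as $X_{w,v}$.

## 5. Proof of Theorem 1

The protocol takes 18 virtual rounds, hence 72 real rounds. All local computation is polynomial. By (2), $\alpha=1/(16bk)$ has the stated value. It remains to bound the error probability.

We use one estimate twice. If independent events have probabilities $p_i$ with $\sum_i p_i\le 1/2$, then
$$\Pr[\text{at least $t$ of them occur}]\le\sum_{|I|=t}\ \prod_{i\in I}p_i\le\Big(\sum_i p_i\Big)^t\le2^{-t}. \tag{3}$$

By Lemma 2, Steps 2, 3, 5 and 6 always deliver their packets correctly, even though the adversary sees the coins. So only the flips in Steps 1 and 4 matter. Fix two nodes $w=C_j[a]$ and $v=(\ell_0,z)$ in the same class.

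**Errors in $v$'s copy of $X_{w,v}$.** Condition on the execution through Step 1. This fixes the set $E$ of nodes whose bit to $v$ was flipped, and $|E|\le\Delta$. The shifts are chosen later, so they are still independent and uniform.

Bit $i$ is wrong exactly when $C_i[a+r_i]\in E$. These $k$ events are independent, and their probabilities sum to
$$\sum_i\frac{|E\cap C_i|}{N}\le\frac\Delta N\le\frac12 .$$
By (3), the copy has $t$ or more errors with probability at most $2^{-t}$.

**Errors in $v$'s copy of $Y_{w,v}$.** Condition on the execution through Step 4. This fixes the sets
$$E_\ell=\{y\in\mathbb F^m:\text{the Step 4 bit from $w$ to $(\ell,y)$ was flipped}\},$$
and $\sum_\ell|E_\ell|\le\Delta$. The directions are chosen later, so they are still independent and uniform.

By Lemma 3, bit $\ell$ can be wrong only if $z+\lambda d_\ell\in E_\ell$ for some $\lambda\ne0$. These $s$ events are independent. For each $\lambda\ne0$, the point $z+\lambda d_\ell$ is uniform in $\mathbb F^m$. Using $q^m=n/s$ and (1), the probabilities of the events therefore sum to at most
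$$\sum_\ell\frac{q\,|E_\ell|}{q^m}\le\frac{sq\,\Delta}{n}\le\frac{k\Delta}{n}=\frac\Delta N\le\frac12 .$$
By (3), this copy also has $t$ or more errors with probability at most $2^{-t}$.

**Conclusion.** Except with probability $2\cdot2^{-t}$, the two copies contain fewer than $2t$ errors in total, and Lemma 1 recovers $X_{w,v}$. There are at most $n^2$ pairs $(w,v)$. So the protocol fails with probability at most $2n^22^{-t}$, which is $n^{-\omega(1)}$ by (2). ∎

## Appendix. The statement for an arbitrary LDC

Fischer and Parter also state their result for an arbitrary LDC, so that better codes give better resilience. The same argument gives that form too.

> **Theorem 2.** Fix constants $\tau,\delta,c>0$. Suppose a binary code encodes at least $\tau n$ bits into at most $n$ bits. Suppose it has a decoder that makes $Q$ non-adaptive queries, uses $O(n)$ random bits, and recovers any requested message bit from any word with at most $\delta n$ errors, except with probability $\varepsilon$. Then the all-to-all problem can be solved in $O(1)$ rounds against every adaptive $\alpha$-adversary, for some $\alpha=\Theta(1/(Q\log^3n))$, with failure probability at most $4n^2\varepsilon+n^{-c}$.

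The setting of [FP25, Theorem 5.5] is $\varepsilon=n^{-3}$. A majority vote over a constant number of decoder runs reduces this to any inverse polynomial.

The queries of a general decoder need not be translations, so we first extend Lemma 2.

**Lemma 4.** If every node is the source of at most $k$ packets and a target of at most $k$ packets, then all packets can be delivered in 20 rounds.

*Proof.* List the at most $kn$ pairs (packet, target) in a fixed order in which the pairs of each packet are consecutive. Cut the list into at most $n$ consecutive blocks of at most $k$ pairs. Assign each block to a different node, called its *agent*.

First send each packet to the agents of the blocks in which it appears. A packet shares its source with at most $k-1$ others. It can share an agent with other packets only in its first and last blocks. So it has at most $3(k-1)$ conflicts, and greedy colouring needs at most $3k$ colours.

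Next, for each pair in its block, the agent sends a separate copy of the packet to the target. Each copy has at most $2(k-1)$ conflicts, so $2k$ colours suffice. Five applications of Lemma 2 complete both phases. ∎

*Proof of Theorem 2.* Pad $n$ as in Section 2, and halve $\tau$ and $\delta$ to account for this. Put $t=\lceil(c+2)\log_2n\rceil$ and $s=4tb$. Let $k$ be the least power of two that is at least $s\cdot\max(Q,1/\tau,1/\delta)$. Then $\alpha=1/(16bk)=\Theta(1/(Q\log^3 n))$.

If $k>n$, then $\alpha n<1$, so nothing is corrupted and Step 1 suffices. Otherwise, take any partition into $k$ classes of equal size and run Steps 1–3 unchanged. Replace the remaining steps as follows.

- **Step 4.** Node $w$ concatenates its strings $Y_{w,v}$ in the order of $v$. It pads these $sN\le\tau n$ bits to the message length and encodes them with the given code. It sends bit $p$ of the codeword to the $p$-th node. At most $\Delta\le\delta n$ of these bits are flipped.
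- **Step 5.** The leader broadcasts one fresh random string for the decoder, in $O(1)$ rounds.
- **Step 6.** Node $v$ needs the same $s$ message positions from every $w$ in its class. The decoder is non-adaptive and always uses the broadcast string. So all of $v$'s queries go to one publicly known set of at most $sQ\le k$ nodes. Every node groups the bits it received in Step 4 into $k$ packets, according to the sender's class. Node $v$ is a target of its own class's packet at each node it queries. Lemma 4 delivers these packets.

Each node now runs the local decoder to obtain its check bits, and finishes with Lemma 1.

There are $nNs\le n^2$ decoder runs in total. Each fails with probability at most $\varepsilon$, because the random string is chosen after the flips of Step 4. As in Section 5, all copies of the words $X_{w,v}$ have fewer than $t$ errors, except with probability $n^22^{-t}\le n^{-c}$. Padding at most doubled $n$, which gives the stated bound. ∎
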